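# Surface energy and surface condensation in the clustered state of trapped bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $N$ harmonically trapped bosons with a Morse interaction of negative integral, matching upper and lower bounds on the free energy are obtained for large $N$. At low temperature the free energy is $e_*N^2+CN^{7/5}+o(N^{7/5})$. The second term comes from a surface layer that holds a finite fraction of the atoms. This layer undergoes generalized Bose–Einstein condensation at $T\propto N^{8/11}$, far above the degeneracy temperature $N^{2/3}$ of the interior. The free energy and the momentum distribution are determined on both sides of this new line in the $N$–$T$ phase diagram.

## I. Introduction

Tempere, Brosens, Lemmens and Devreese [1] used the Jensen–Feynman inequality with a harmonic model system to bound the free energy of trapped Morse bosons from above. When the Born scattering length is negative, their bound has two minima: a metastable gas and a much deeper "clustered" state. They found condensation only in the gas, and none above a tricritical temperature. Their method does not say how far the bound lies from the true free energy.

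In this paper we determine the true free energy of the clustered state, for every Morse potential with $r_0>0$ and negative Born scattering length. We go beyond the leading order $N^2$ in two respects. Firstly, we obtain the next term at low temperature (Theorem 1). Secondly, we show that the cluster has a condensation line of its own, $N\propto T^{11/8}$, which extends to arbitrarily high temperature (Theorem 2).

Collapse with an energy of order $N^2$ goes back to Fisher and Ruelle [2,3], and collapsed two-dimensional Bose clusters have been simulated by Moroni *et al.* [4]. Mueller and Baym [5] treated the stability of the attractive gas at finite temperature. Rigorous Hartree theory [6] assumes a coupling of order $1/N$, whereas here the coupling is fixed. The closest results on self-consistent condensation are those of Deuchert and Seiringer [7] and of Bae and Seok [8]. Both concern repulsive interactions and a single macroscopic length. Enhanced condensation at a surface was discussed for helium by Griffin and Stringari [9], where its cause is the low surface density. To our knowledge the two laws derived here are new.

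Section II reduces the problem to an ideal gas in a suitable potential. Section III contains the results, and Section IV discusses them. Three auxiliary propositions are proved in the Appendix.

## II. Study of the Morse cluster

### A. The model and its classical limit

We measure lengths in units of the Morse length $L$ and energies in units of $\hbar^2/2m_aL^2$, with $m_a$ the atomic mass, and we set $k_B=1$. The bosonic Hamiltonian is

$$H=\sum_{i=1}^N\big[p_i^2+V(x_i)\big]+\sum_{i<j}v(x_i-x_j),\qquad v(x)=UA\big(Ae^{-2|x|}-2e^{-|x|}\big). \tag{1}$$

Here $A=e^{r_0/L}$, and $V$ is any positive definite quadratic form. Throughout, $V$, $U>0$ and $1<A<16$ are fixed. The condition $A<16$ means $\int v<0$. The free energy is $F=-T\ln\mathrm{Tr}\,e^{-H/T}$, and at $T=0$ it is the ground state energy.

Put

$$G=(4-\Delta)^{-1},\quad Y=(1-\Delta)^{-1},\quad J=\frac{6Y+9Y^2}{A-1},\quad c=16\pi UA(A-1).$$

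The kernels of $G^2$ and $Y^2$ are $e^{-2r}/16\pi$ and $e^{-r}/8\pi$, so convolution with $v$ is $cG^2(1-J)$. The classical energy of a probability measure $\rho$ is therefore

$$\mathcal E(\rho)=\frac12\iint v(x-y)\,d\rho\,d\rho=\frac c2\big(\|G\rho\|^2-\langle G\rho,JG\rho\rangle\big),$$

with $L^2$ norms. The interaction in (1) equals $N^2\mathcal E(\rho_X)-Nv(0)/2$, where $\rho_X=N^{-1}\sum_i\delta_{x_i}$. Let $e_*=\inf\mathcal E$.

Energies of this kind are studied in the theory of swarms [10,11]. We need two classical facts as input.

**Proposition 1.** *One has $e_*<0$. Up to translations, $\mathcal E$ has a unique minimizer*

$$\mu=\rho_b\,dx+\sigma\,dS .$$

*Here $\rho_b$ is a strictly positive radial $C^2$ function on a closed ball $|x|\le R$, $dS$ is the surface measure of its boundary, and $\sigma>0$. The potential $\phi=v*\mu-2e_*$ vanishes on the ball. Outside it increases with $r=|x|$, and*

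$$\phi=\tfrac16c\sigma(r-R)^3+O\big((r-R)^4\big). \tag{2}$$

We write $s=4\pi R^2\sigma\in(0,1)$ for the fraction of the mass on the surface. With $f=G(\rho-\mu)$,

$$\mathcal E(\rho)-e_*=\int\phi\,d\rho+\frac c2\big(\|f\|^2-\langle f,Jf\rangle\big). \tag{3}$$

Let $S_\delta=\{|r-R|<\delta\}$.

**Proposition 2.** *For each $\eta\in(0,\frac12)$ and all sufficiently small $\delta>0$, every $\rho$ with $\mathcal E(\rho)\le e_*+\delta$ has a translate for which*

$$\mathcal E(\rho)-e_*\ge(1-\eta)\Big[\int\phi\,d\rho+\frac c2\|f\|^2_{L^2(S_\delta)}\Big]+\delta\|f\|^2 . \tag{4}$$

### B. A lower bound on the free energy

Fix $\eta$ and $\delta$ as above, with $\delta\le\phi(R+1)/4$. Let $w=w_N\in H^2(\mathbb R^3)$ have compact support, with $\|w\|_\infty\to0$ and $\|\nabla w\|_\infty$ bounded. Put $\xi=(4-\Delta)w$ and

$$\Phi=(1-\eta)\big[\min(\phi,\delta/2)+w\big],\qquad B=\int w\,d\mu+\frac{\|\xi\|^2}{2c}+\frac{\|\xi\|^2_{L^2(S_\delta^c)}}{4\delta}.$$

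To reach the momentum distribution we also perturb the kinetic energy. Let $h(k)=k^2$, or let $h\in C_c^\infty(\mathbb R^3\setminus\{0\})$ be real. Take $|t|$ so small that $\epsilon_t=k^2+th\ge k^2/2$. Denote by $F_t$ the free energy when $p^2$ is replaced by $T\epsilon_t(p/\sqrt T)$. Denote by $F^{\rm id}[\cdot]$ the free energy of $N$ ideal bosons with a given one-body Hamiltonian.

**Lemma 1.** *For large $N$ and $0<T\le N$,*

$$F_t\ge N^2\big[e_*-(1-\eta)B\big]+\inf_aF^{\rm id}\big[T\epsilon_t(p/\sqrt T)+\tfrac12V+N\Phi(\cdot-a)\big]-CN\ln N. \tag{5}$$

*Proof.* We first show that for every $\rho$ there is an $a\in\mathbb R^3$ with

$$\mathcal E(\rho)-e_*\ge\int\Phi(x-a)\,d\rho-(1-\eta)B,\qquad |a|^2\le C\Big(1+\int|x|^2d\rho\Big). \tag{6}$$

If $\mathcal E(\rho)>e_*+\delta$, take $a=0$. The right side of the first inequality is then at most $\delta$ once $\|w\|_\infty\le\delta/4$.

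Otherwise take the translation in Proposition 2. Apply Young's inequality to $\int w\,d(\rho-\mu)=\langle\xi,f\rangle$, separately on $S_\delta$ and on its complement. With (4) this gives the first inequality. By (4), at least half of the mass lies within $R+1$ of $a$, which gives the second.

Now round $a$ to the lattice $N^{-1}\mathbb Z^3$, and put $\Theta_a(X)=\sum_i\Phi(x_i-a)+\gamma|a|^2$ with a small fixed $\gamma>0$. Since $\Phi$ is uniformly Lipschitz, (6) gives

$$N^2\mathcal E(\rho_X)+\tfrac12\sum_iV(x_i)\ge N^2[e_*-(1-\eta)B]+N\min_a\Theta_a-CN .$$

Introduce the permutation symmetric partition of unity $\chi_a^2=e^{-\Theta_a}/\sum_{a'}e^{-\Theta_{a'}}$. The numbers $d_a=\Theta_a-\min\Theta$ satisfy $d_a\ge\max(0,\gamma|a|^2-CN)$. By Jensen's inequality,

$$\sum_a\chi_a^2d_a\le2\ln\sum_ae^{-d_a/2}\le C\ln N .$$

Also $\sum_a|\nabla_i\chi_a|^2\le\|\nabla\Phi\|_\infty^2$. The usual IMS formula therefore localizes $\sum p_i^2$ at a cost $O(N)$. The same holds for $\sum Th(p_i/\sqrt T)$ with $h\in C_c^\infty$. This follows from Schur's test, because $0\le1-\sum_a\chi_a(X)\chi_a(X')\le C|x_i-x_i'|^2$ when $X$ and $X'$ differ only in $x_i$.

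The Hamiltonian is thus bounded below by

$$N^2[e_*-(1-\eta)B]-CN\ln N+\sum_a\chi_aH_a\chi_a ,$$

where $H_a$ is the ideal gas Hamiltonian of (5) plus $N\gamma|a|^2$. For a normalized $\Psi$, Jensen's inequality gives

$$\exp\Big(-\frac1T\sum_a\langle\chi_a\Psi,H_a\chi_a\Psi\rangle\Big)\le\sum_a\langle\chi_a\Psi,e^{-H_a/T}\chi_a\Psi\rangle .$$

Sum over an eigenbasis of the Hamiltonian. The right side is at most $\sum_a\mathrm{Tr}\,e^{-H_a/T}$. Since $\sum_ae^{-N\gamma|a|^2/T}\le CN^3$, (5) follows. ∎

### C. A trial density with a surface layer

For a probability measure $n$ on $\mathbb R$ with mean zero, define

$$u_n(z)=\int(z-y)_+\,dn(y)-z_+,\qquad P(n)=\frac12\int u_n^2\,dz+\frac16\int z_+^3\,dn .$$

Thus $u_n\ge0$ and $u_n''=n-\delta_0$. For a small width $\ell$ we write $z=(r-R)/\ell$.

**Lemma 2.** *Let $n$ have compact support, and put $\rho_s=\sigma(R/r)\ell^{-1}n(z)$. Then $\rho=\rho_b+\rho_s$ is a probability measure, and*

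$$\mathcal E(\rho)\le e_*+sc\sigma\ell^3\,[P(n)+o(1)]\qquad(\ell\to0).$$

*This remains true if $\rho_b$ is convolved with a radial mollifier of width $\ell$.*

*Proof.* The mass of $\rho_s$ is $4\pi\sigma R\int(R+\ell z)\,dn=s$. Moreover $\rho-\mu=\Delta[\sigma\ell(R/r)u_n(z)]$. Since $\|G\Delta\|\le1$, we get $\|f\|^2\le s\sigma\ell^3\int u_n^2$. Insert this and (2) in (3), and use $J\ge0$. Mollification changes $f$ by $O(\ell^2)$ in $L^2$, and it changes $\int\phi\,d\rho$ by $O(\ell^4)$. ∎

## III. Results

### A. The free energy at low temperature

Define the parameter-free constant

$$e_0=\inf\Big\{\int|(\sqrt n)'|^2dz+P(n):\ n\ge0,\ \int n=1,\ \int zn=0\Big\}.$$

**Theorem 1.** *One has $0<e_0<\infty$. If $N\to\infty$ and $0\le T=o(N^{7/20})$, then*

$$\boxed{F=e_*N^2+e_0\,s\,(c\sigma)^{2/5}N^{7/5}+o(N^{7/5}).} \tag{7}$$

*Proof.* Take $\ell=(Nc\sigma)^{-1/5}$, so that $Nc\sigma\ell^3=\ell^{-2}$. The second term of (7) is then $Ns\ell^{-2}e_0$.

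*Upper bound.* A profile $n$ of finite energy can be multiplied by the square of a wide smooth cutoff, normalized and recentred. By dominated convergence its energy changes arbitrarily little, so we may assume compact support.

Use the product state $(\sqrt\rho)^{\otimes N}$, with the mollified density of Lemma 2 and a mollifier that is the square of a smooth function. The functional $\int|\nabla\sqrt\rho|^2$ is subadditive. The layer contributes $s\ell^{-2}[\int|(\sqrt n)'|^2+o(1)]$. The mollified $\rho_b$ contributes $O(\ell^{-1})$, since its integrand is $O(\ell^{-2})$ on a strip of volume $O(\ell)$ and bounded elsewhere. The trap contributes $O(N)$ to the total energy. Lemma 2 now gives the upper bound in (7).

*Duality.* Consider densities $n\ge0$ with $\sqrt n\in H^1$ and $\int n\le1/s$. For $\omega\in C_c^\infty(\mathbb R)$ and $\theta\in C_c(\mathbb R)$ with $0\le\theta\le z_+^3/6$, let

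$$\mathcal L(n;\omega,\theta)=\int|(\sqrt n)'|^2+\int(\theta+\omega)n-\omega(0)-\frac12\int\omega''^2 .$$

The supremum over $\omega$ is finite only if $n-\delta_0=u''$ with $u\in L^2$. Such a $u$ is convex on each half-line, so $u$ and $u'$ vanish at infinity. This forces $\int n=1$, $\int zn=0$ and $u=u_n$. Hence $\inf_n\sup_{\omega,\theta}\mathcal L=e_0$.

The functional is concave in $(\omega,\theta)$. It is convex in $n$ and lower semicontinuous under locally uniform convergence. For $\omega=\theta=0$ its sublevel sets are compact. Under these conditions the lopsided minimax theorem [12] states that the inf-sup is attained and equals the sup-inf. Attainment gives $e_0>0$, and the equality reads

$$e_0=\sup_{\omega,\theta}\Big[\frac1s\inf\mathrm{spec}\big(-\partial_z^2+\theta+\omega\big)-\omega(0)-\frac12\int\omega''^2\Big]. \tag{8}$$

*Lower bound.* Apply Lemma 1 with $t=0$ and $w=c\sigma\ell^3\omega(z)$. Then

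$$N^2B=Ns\ell^{-2}\Big[\omega(0)+\frac12\int\omega''^2+o(1)\Big].$$

By (2), $N\ell^2\min(\phi,\delta/2)\ge\theta(z)-o(1)$ uniformly. Drop the angular kinetic energy and pass from a wave function $\psi$ to $r\psi$. This gives

$$(1-\eta)p^2+N\Phi\ge(1-\eta)\ell^{-2}\big[\inf\mathrm{spec}(-\partial_z^2+\theta+\omega)-o(1)\big].$$

What remains in (5) is $F^{\rm id}[\eta p^2+V/2]$. The grand canonical bound at zero chemical potential shows that this is at least $-C_\eta T^4=o(N^{7/5})$. Let $N\to\infty$, then $\eta\to0$, and use (8). The case $T=0$ follows because the bounds are uniform as $T\downarrow0$. ∎

### B. Phase diagram: the condensation line of the cluster

Let $g_\alpha(x)=\sum_{j\ge1}x^j/j^\alpha$ and $\lambda=(4\pi/T)^{1/2}$. In this subsection the layer width $\ell$ and the reduced surface density $m$ are

$$\ell=\Big(\frac{T\lambda^3}c\Big)^{1/4},\qquad m=\frac{N\sigma\lambda^3}{\ell}=(4\pi)^{9/8}c^{1/4}\sigma\,\frac N{T^{11/8}} .$$

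For $q\ge0$, let $y_q$ be the positive solution on $(0,\infty)$ of

$$y''=-\tfrac32\,g_{5/2}(e^{-x})\,y^{-5/3},\qquad y(0)=0,\quad y'(\infty)=\sqrt{9q/2}, \tag{9}$$

and put $I(q)=\int_0^\infty g_{3/2}(e^{-x})\,y_q^{-2/3}dx$.

**Proposition 3.** *The function $I$ is well defined and nonincreasing, and the equation $m=I(0)+I(m)$ has exactly one root $m_c>0$. For each $m>0$ there is a convex $C^2$ function $W\ge0$, growing at least linearly at $\pm\infty$, such that*

$$W''''=n:=g_{3/2}(e^{-W})+m_0\delta_{z_0},\qquad W''(-\infty)=W'''(-\infty)=0 .$$

*Here $n$ has mass $m$ and mean zero, $m_0=[m-I(0)-I(m)]_+$, and $m_0W(z_0)=0$.*

Fix such a $W$. The function $u=W''-mz_+=m\,u_{n/m}$ decays exponentially. Put

$$f_s(m)=-W(0)-\frac1m\int\Big[\frac12u^2+g_{5/2}(e^{-W})\Big]dz .$$

Let $\tau_N$ be the distribution of $k=p_1/\sqrt T$ in the Gibbs state.

**Theorem 2.** *Let $N\to\infty$ at fixed $m\in(0,\infty)$, so that $T\propto N^{8/11}$. Then*

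$$\boxed{F=e_*N^2+NT\Big\{\int\rho_b\big[\ln(N\lambda^3\rho_b)-1\big]dx+s\,f_s(m)\Big\}+o(NT),} \tag{10}$$

*and $\tau_N$ converges weakly to*

$$\pi^{-3/2}\Big[(1-s)e^{-k^2}+\frac sm\int\frac{dz}{e^{k^2+W(z)}-1}\Big]d^3k+s\,\frac{m_0}m\,\delta_0 . \tag{11}$$

*The condensate fraction $sm_0/m$ is therefore positive exactly when $m>m_c$, that is, when*

$$\boxed{N>N_b(T)=\frac{m_c}{(4\pi)^{9/8}c^{1/4}\sigma}\;T^{11/8}.}$$

*Proof.* We use repeatedly that

$$\ell\propto N^{-1/11},\quad\lambda\propto\ell^4,\quad N\lambda^3=m\ell/\sigma,\quad Nc\sigma\ell^3=mT,\quad4\pi R^2\ell/\lambda^3=Ns/m .$$

*Lower bound.* Put

$$K=\ln(1/\ell),\qquad\omega=W-mz_+^3/6,\qquad\vartheta=-\frac{\ln(N\lambda^3\rho_b)}{1-\eta}.$$

Then $\omega''=u$ and $\omega'$ is bounded. Also $\vartheta=K/(1-\eta)+O(1)$, with bounded first and second derivatives.

Choose $w$ so that $Nw/T$ equals $\omega(z)$ for $|z|\le K$, equals $\vartheta$ for $z\le-2K$, and vanishes for $z\ge2K$. In between, take convex combinations with smooth cutoffs depending on $z/K$. In these two transition zones $\partial_z^2(Nw/T)=O(1/K)$, so they contribute only $O(1/K)$ to the integral of its square over $z$. The interior contributes $O(T^2K^2)$ to $N^2\|\xi\|^2$. Consequently

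$$N^2B=NT\Big\{\int\vartheta\rho_b\,dx+s\Big[W(0)+\frac1{2m}\int u^2\Big]+o(1)\Big\}. \tag{12}$$

By (2), the reduced potential $N\Phi/T$ behaves as follows, for some $c'>0$:

- it equals $-\ln(N\lambda^3\rho_b)$ for $z\le-2K$;
- it is at least $c'K$ for $-2K\le z\le-K$;
- it equals $(1-\eta)W+O(\ell K^4)$ for $|z|\le K$;
- it is at least $c'\min(z^3,N/T)$ for $z\ge K$.

In particular $N\Phi/T+\zeta\ge0$ with $\zeta=C\ell K^4=o(1)$.

Bound the canonical partition function by the grand canonical one at chemical potential $-T\zeta$. Expand the logarithm and apply the Golden–Thompson inequality to each term. The result is

$$-\frac{F^{\rm id}}T\le N\zeta+\lambda^{-3}\int\mathcal P_t\Big(\zeta+\frac{N\Phi(x-a)+V(x)/2}T\Big)dx,$$

where

$$\mathcal P_t(y)=-\pi^{-3/2}\int\ln\big(1-e^{-\epsilon_t(k)-y}\big)\,d^3k .$$

This function is continuous and decreasing on $[0,\infty)$. As $y\to\infty$ it behaves like $\alpha_te^{-y}$, with $\alpha_t=\pi^{-3/2}\int e^{-\epsilon_t}d^3k$.

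Drop $V$ in the first three regions. They contribute $N[(1-s)\alpha_t+o(1)]$, then $O(NKe^{-c'K})$, then $(Ns/m)[\int\mathcal P_t((1-\eta)W)\,dz+o(1)]$. The last region contributes $o(N)+O(T^3e^{-c'N/T})$. All these estimates are uniform in $a$.

Insert them and (12) in (5). Letting $\eta\to0$ after $N\to\infty$ gives

$$\frac{F_t-e_*N^2}{NT}\ge\int\rho_b\ln(N\lambda^3\rho_b)\,dx+\mathcal F(t)-o(1), \tag{13}$$

$$\mathcal F(t)=-(1-s)\alpha_t-sW(0)-\frac sm\int\Big[\frac12u^2+\mathcal P_t(W)\Big]dz .$$

Since $\alpha_0=1$ and $\mathcal P_0(y)=g_{5/2}(e^{-y})$, the case $t=0$ is the lower bound in (10).

*Upper bound.* Fix a large $M$. Replace the parts of $n$ in $z>M$ and in $z<-M$ by point masses at their barycentres. This preserves the mass and the mean, and by Jensen's inequality it does not increase $P$. Let $\rho$ be the measure of Lemma 2 for this profile divided by $m$. Then

$$N^2\mathcal E(\rho)\le e_*N^2+NT\big[sm\,P(n/m)+o(1)\big].$$

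Divide a fixed cube containing the support into cubes $Q_j$ of side $b\asymp\ell^{7/2}$, numbered so that consecutive cubes are adjacent. There are $O(N\ell^{1/2})$ of them. Define the integers

$$N_j=\Big\lfloor N\sum_{i\le j}\rho(Q_i)\Big\rfloor-\Big\lfloor N\sum_{i<j}\rho(Q_i)\Big\rfloor .$$

They sum to $N$, and $N_j\ge\lfloor N\rho(Q_j)\rfloor$. As trial state take the symmetrized product of the ideal Dirichlet Gibbs states with $N_j$ atoms in $Q_j$.

The rounding moves a mass less than $1/N$ between consecutive cubes. Every configuration in the trial state therefore has $\rho_X$ within Wasserstein distance $O(b)$ of $\rho$. Since $v$ is Lipschitz and $N^2b=o(NT)$,

$$F\le N^2\mathcal E(\rho)+\sum_jF_b(N_j)+o(NT),$$

where $F_b$ is the ideal gas free energy of one cube.

Adding atoms to the lowest level shows that $F_b(N_j)\le F_b(N_j')+3\pi^2(N_j-N_j')/b^2$ whenever $N_j'\le N_j$. Because $b/\lambda\to\infty$, these corrections sum to $o(NT)$. We choose $N_j'$ as follows.

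- For cubes inside the layer $|z|<M$, take the integer part of $N$ times the mass of the absolutely continuous part of $\rho_s$. We use the thermodynamic limit of the canonical ideal gas [3,13]. It states that $F_b(N')/[T(b/\lambda)^3]\to\mathfrak f(x)$ when $N'(\lambda/b)^3\to x$, where
$$\mathfrak f(x)=\sup_{y\ge0}\big[-xy-g_{5/2}(e^{-y})\big].$$
These cubes contribute $NT[(s/m)\int_{-M}^M\mathfrak f(g_{3/2}(e^{-W}))\,dz+o(1)]$.
- For cubes inside $r<R-M\ell$, take $N_j'=\lfloor N\int_{Q_j}\rho_b\rfloor$, which tends to infinity. The Bose partition function is at least $Z_1^{N_j'}/N_j'!$, with $Z_1=(b/\lambda)^3(1-o(1))$. These cubes contribute at most $NT[\int\rho_b(\ln(N\lambda^3\rho_b)-1)+o(1)]$. The rounding and the omitted strip cost only $O(NT\ell^{1/2}\ln N)$.
- For all other cubes, take $N_j'=0$.

Now let $M\to\infty$. We have $\mathfrak f(g_{3/2}(e^{-W}))=-Wg_{3/2}(e^{-W})-g_{5/2}(e^{-W})$. From $u''=n-m\delta_0$ and $\omega''=u$ we also have $\int\omega\,dn=mW(0)+\int u^2$. Together with $m_0W(z_0)=0$, these give

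$$m^2P(n/m)+\int\mathfrak f\big(g_{3/2}(e^{-W})\big)dz=\frac12\int u^2-\int\omega\,dn-\int g_{5/2}(e^{-W})\,dz=m\,f_s(m).$$

This proves (10).

*Momentum distribution.* We use Griffiths' argument [14]. The Gibbs variational principle gives $F_t\le F+tNT\int h\,d\tau_N$. By (10) and (13),

$$\liminf_{N\to\infty}\ t\int h\,d\tau_N\ge\mathcal F(t)-\mathcal F(0)$$

for small $t$ of either sign. Hence $\int h\,d\tau_N\to\mathcal F'(0)$, which is the integral of $h$ against the density in (11).

The choice $h=k^2$ proves tightness. The choices $h\in C_c^\infty(\mathbb R^3\setminus\{0\})$ identify the limit away from the origin, where its mass is $1-s+s(m-m_0)/m$. The remaining mass $sm_0/m$ must sit at $k=0$. ∎

## IV. Discussion and Conclusion

At $T=0$ the model system of [1] has a Gaussian pair distribution, so its bound is at least $N(N-1)\inf\mathcal E$ with the infimum taken over Gaussians. Minimizing sequences of $\mathcal E$ converge to $\mu$, which is not a limit of Gaussians. That bound therefore exceeds the ground state energy by an amount of order $N^2$. The error in (7) is $o(N^{7/5})$.

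Both exponents reflect the cubic wall (2). A layer of width $\ell$ costs an energy of order $N\ell^3$ per atom. Balancing this against $\ell^{-2}$ gives the term $N^{7/5}$. Balancing it against $T$, and asking that the density $N/\ell$ be of order $T^{3/2}$, gives $T\propto N^{8/11}$. At that temperature the interior is already a Boltzmann gas, as the first term of (11) shows. The condensate fraction vanishes continuously at $m_c$ and tends to $s$ as $m\to\infty$.

The clustered region of the phase diagram of [1] thus contains a condensation line, and in equilibrium there is no highest condensation temperature. Condensation is meant here in the generalized sense [15]: a finite fraction of the atoms has momenta $o(\sqrt T)$. We do not prove macroscopic occupation of a single orbital, and we make no statement about the metastable gas.

The lithium fit of [1] has $A\approx15.96$ and is covered by both theorems. Our error estimates are not uniform as $A\to16$, however, and they use the finite value of $v(0)$. The theorems describe the Morse model rather than real lithium at high density.

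## Appendix

### 1. Form of the classical minimizers

*Compactness.* Since $\int v<0$, a wide Gaussian has negative energy, so $e_*<0$. A minimizing sequence therefore keeps a fixed mass in some ball of fixed radius. After translations, a subsequence has a vague limit of mass $\theta>0$. The escaping part decouples, so $e_*\ge[\theta^2+(1-\theta)^2]e_*$ and $\theta=1$. Thus minimizing sequences converge weakly to minimizers, up to translations and subsequences. This is the standard concentration-compactness argument [11]. Weak convergence implies convergence of $G\rho$ in $L^2$ and in $L^1$.

*Rearrangement.* Let $f=G\rho$, and let $f^*$ be its symmetric decreasing rearrangement. Following Talenti [16], we show that

$$4\pi r^2|{f^*}'(r)|\le4\int_{|x|>r}f^*\qquad\text{for a.e. }r. \tag{A1}$$

First let $\rho$ be smooth and compactly supported. Test $(4-\Delta)f\ge0$ with $(\beta-\max(f,\alpha))_+$, where $0<\alpha<\beta$. With the Pólya–Szegő inequality this gives

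$$\int_{\alpha<f^*<\beta}|\nabla f^*|^2\le\int_{\alpha<f<\beta}|\nabla f|^2\le4(\beta-\alpha)\int_{f^*<\beta}f^* .$$

Take $\beta=f^*(r)$ and let $\alpha\uparrow\beta$ to obtain (A1). The general case follows by approximation, since rearrangement contracts $L^1$. In particular $f^*$ is locally Lipschitz for $r>0$.

*A comparison measure.* Now let $f=G\mu$ for a minimizer $\mu$. The function

$$D=(4-\Delta)Jf^*=\frac{6+27Y+27Y^2}{A-1}\,f^*$$

is radial, strictly decreasing and in $L^2$. Its integral is $15/(A-1)>1$. For $R>0$ define $\kappa$ and $\sigma$ by

$$\int_0^\infty te^{-2t}(R+t)[D(R+t)-\kappa]\,dt=0,\qquad R\sigma=\int_0^\infty e^{-2t}(R+t)[D(R+t)-\kappa]\,dt. \tag{A2}$$

Then $0<\kappa<D(R)$. The bracket changes sign once, from positive to negative, so $\sigma>0$.

The positive measure $\tilde\mu=(D-\kappa)1_{r<R}\,dx+\sigma\,dS$ has a mass that is continuous in $R$. This mass tends to $0$ as $R\to0$, because $R\sigma$ stays bounded. It tends to $\int D$ as $R\to\infty$, because $\kappa,\sigma\le CD(R)=o(R^{-3})$. Choose $R$ so that the mass is one.

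Let $\psi=0$ for $r\le R$. For $r>R$, let $\psi$ be the radial solution of $(4-\Delta)^2\psi=\kappa-D$ with $\psi=\psi'=\psi''=0$ and $\psi'''=\sigma$ at $R$. A Laplace transform of the equation for $r\psi$ shows that (A2) removes the growing solutions $e^{2r}$ and $re^{2r}$. Hence $\psi$ is tempered, and $(4-\Delta)^2\psi=\tilde\mu-D+\kappa$ on $\mathbb R^3$. It follows that $\psi$ and its first four radial derivatives are bounded on $r>R$, and that

$$\tilde f:=G\tilde\mu=Jf^*+(4-\Delta)\psi-\kappa/4 . \tag{A3}$$

We claim that $\psi'>0$ for $r>R$. Let $\Delta_1=\partial_r^2+2r^{-1}\partial_r-2r^{-2}$ and $k_1=-(e^{-2r}/r)'>0$. For any function $\chi$,

$$\big[r^2k_1^2(\chi/k_1)'\big]'=-r^2k_1(4-\Delta_1)\chi .$$

Take first $\chi=\chi_1:=(4-\Delta_1)\psi'$, which satisfies $(4-\Delta_1)\chi_1=-D'\ge0$. The bracket is nonincreasing and vanishes at infinity, so $\chi_1/k_1$ is nondecreasing. Since $\chi_1(R+)=-\sigma$, the function $\chi_1$ is first negative and then nonnegative.

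Take next $\chi=\psi'$. The bracket now vanishes at $R$ and at infinity, and it first increases and then decreases. It is therefore nonnegative, and positive near $R$. This proves the claim.

By (A1),

$$\langle f^*,(4-\Delta)\psi\rangle=\int_R^\infty\psi'\Big[4\int_{|x|>r}f^*+4\pi r^2{f^*}'\Big]dr\ge0 .$$

*Comparison.* Put $d=f^*-\tilde f$, so that $\int d=0$. Riesz's inequality, (A3) and $\int\psi\,d\tilde\mu=0$ give

$$\frac2c\mathcal E(\mu)\ge\|f^*\|^2-\langle f^*,Jf^*\rangle=\frac2c\mathcal E(\tilde\mu)+2\langle f^*,(4-\Delta)\psi\rangle+\|d\|^2+\langle d,Jd\rangle .$$

Minimality forces $d=0$ and equality in Riesz's inequality. The kernel of $J$ is strictly decreasing, so equality implies that $f$ is a translate of $f^*$ ([17], Theorem 3.9). Thus $\mu$ is a translate of $\tilde\mu$.

By (A3), $\phi=c\psi$, which gives (2) and the monotonicity. Finally $f$ is Lipschitz, and $f=Jf-\kappa/4$ in the ball. Hence $\rho_b=D-\kappa$ is $C^2$ up to the boundary.

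### 2. Nondegeneracy and uniqueness

Let $\mathcal X$ be the space of $\nu\in H^{-2}$ supported in $|x|\le R$, with norm $\|G\nu\|$, and let $\mathcal X_0$ be its subspace of mass zero. By dilation and mollification, smooth functions supported in the open ball are dense in $\mathcal X$. Elements of $G\mathcal X$ decay uniformly exponentially outside a larger ball, so $J$ is compact on $G\mathcal X$.

Put $Q(\nu,\nu')=\langle\nu,v*\nu'\rangle$. Since $\rho_b>0$ and $\mu$ is a minimizer, $Q\ge0$ on $\mathcal X_0$. Since $v*\mu$ is constant in the ball, $Q(\nu,\mu)=2e_*\int\nu$ and $Q(\nu,\partial_j\mu)=0$ for all $\nu\in\mathcal X$. Call $\nu\in\mathcal X_0$ *null* if $Q(\nu,\nu)=0$. A null vector is $Q$-orthogonal to $\mathcal X_0$ and to $\mu$, hence to all of $\mathcal X$.

We show that the null vectors are exactly the combinations of the $\partial_j\mu$. By rotation invariance, each angular momentum $l$ can be treated separately.

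*The case $l=1$.* Write $G\nu=p(r)x_1/r$. The support condition means that $p\propto k_1$ on $r>R$. The orthogonal projection $\Pi$ onto such functions preserves positivity, and $J$ has a strictly positive kernel in this sector. Thus $\Pi J\Pi$ is compact and positivity improving on the range of $\Pi$. Null vectors are its eigenfunctions with eigenvalue one. One of these is $-(G\mu)'\ge0$, so the eigenvalue is simple by the Perron–Frobenius theorem.

*The case $l=0$.* By Newton's theorem, $\nu=\Delta\chi$ with a radial $\chi\in L^2$ supported in the ball. Then $0=Q(\nu,\chi)=-\sum_jQ(\partial_j\chi,\partial_j\chi)$, so $\partial_1\chi$ is null. The case $l=1$ gives $\chi\propto\mu$. But $\mu\notin L^2$, so $\chi=0$.

*The case $l\ge2$.* Write $\hat\nu(k)=a(|k|)Y_l(k/|k|)$, with $Y_l$ a spherical harmonic. The function $a$ is entire of exponential type at most $R$, has parity $(-1)^l$, and vanishes to order $l$ at the origin. Replace $Y_l$ by $1$ for even $l$, and by the first component of $k/|k|$ for odd $l$. By the Paley–Wiener–Schwartz theorem this produces, up to a phase, a null vector with angular momentum $0$ or $1$. Hence $a=0$ or $a\propto|k|\hat\mu$. The latter vanishes only to first order, so $a=0$.

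If $\mu'$ is another centred minimizer with radius $R'\le R$, then (3) shows that $\mu'-\mu$ is a radial null vector. Thus $\mu'=\mu$, and Proposition 1 is proved. ∎

### 3. Proof of Proposition 2

If (4) holds for one $\delta$, it holds for all smaller ones. Suppose that it fails for measures $\rho_j$ with $\delta_j\to0$. Translate $\rho_j$ so as to minimize $\varepsilon_j=\|f_j\|$, where $f_j=G(\rho_j-\mu)$. By compactness and uniqueness, $0<\varepsilon_j\to0$. The choice of translation gives $f_j\perp G\partial_i\mu$ for $i=1,2,3$. By (3), the failure of (4) reads

$$\eta\int\phi\,d\rho_j+\frac c2\big(\varepsilon_j^2-\langle f_j,Jf_j\rangle\big)<(1-\eta)\frac c2\|f_j\|^2_{L^2(S_{\delta_j})}+\delta_j\varepsilon_j^2 . \tag{A4}$$

Thus $\int\phi\,d\rho_j=O(\varepsilon_j^2)$, and $\rho_j$ has mass $O(\varepsilon_j^2)$ outside any ball of radius greater than $R$.

Along a subsequence, $f_j/\varepsilon_j$ therefore converges weakly to some $f\in G\mathcal X_0$ orthogonal to the $G\partial_i\mu$. Discarding the mass outside $r\le R+1$ changes $f_j/\varepsilon_j$ by $O(\varepsilon_j)$. Compactness of $J$ then gives $\langle f_j,Jf_j\rangle/\varepsilon_j^2\to\langle f,Jf\rangle$. Since $S_{\delta_j}$ shrinks to a null set,

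$$\limsup_j\ \varepsilon_j^{-2}\|f_j\|^2_{L^2(S_{\delta_j})}\le1-\|f\|^2 .$$

In the limit, (A4) becomes

$$\langle f,(1-J)f\rangle+\eta(1-\|f\|^2)\le0 .$$

Both terms are nonnegative. So $\|f\|=1$, and $f$ comes from a null vector while being orthogonal to the $G\partial_i\mu$. This contradicts part 2. ∎

### 4. Proof of Proposition 3

We use the standard reduction of an autonomous fourth-order equation to second order by its first integral [18]. For $w_0\ge0$ put $\Gamma(x)=g_{5/2}(e^{-w_0-x})$. Minimize the convex functional

$$\int_0^\infty\Big[\frac12\big(y'-\sqrt{9q/2}\big)^2+\frac94\,\Gamma y^{-2/3}\Big]dx$$

over $y\ge0$ with $y(0)=0$. A minimizer exists by the direct method. Nonnegative variations show that it is concave, hence positive. It solves (9) with $\Gamma$ in place of $g_{5/2}(e^{-x})$. The integral

$$I(w_0,q)=\int_0^\infty g_{3/2}(e^{-w_0-x})\,y^{-2/3}dx$$

is finite, because the functional is finite.

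Solutions increase with $\Gamma$ and with $q$. Indeed, let $\tilde y$ correspond to larger data. Then $y-\tilde y$ is strictly convex wherever it is positive. It vanishes at $0$ and has nonpositive slope at infinity, so it is never positive. This also gives uniqueness.

The scaling $(\Gamma,q)\to(\theta\Gamma,\theta^{3/4}q)$ sends $y$ to $\theta^{3/8}y$, and $\partial_{w_0}\ln\Gamma$ is bounded. Comparison therefore shows that $I(w_0,q)$ is continuous in $w_0$, and in $q$ for $q>0$. It is nonincreasing in $q$, and it is $O(e^{-3w_0/4})$ as $w_0\to\infty$. In particular $m-I(0,0)-I(0,m)$ is strictly increasing and has a unique zero $m_c$.

Define a branch of $W$ on $z>0$ by $W=w_0+x$ and $z=\int_0^xy^{-2/3}$. Differentiation gives

$$W'=y^{2/3},\quad W''=\tfrac23y^{1/3}y'\ge0,\quad W'''=\tfrac29y'^2-\Gamma y^{-2/3},\quad W''''=g_{3/2}(e^{-W}).$$

Hence $W'''(\infty)=q$ and $W'''(0+)=q-I(w_0,q)$. The identity $W'W'''-\frac12W''^2=-\Gamma$ gives $W''(0+)=\sqrt{2\Gamma(0)}$, independently of $q$. For $q=0$, the slope $y'$ decays exponentially, so $W''\to0$ and $W'$ has a positive limit.

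Join the reflected branch with $q=0$ to the branch with $q=m$. The result is convex and $C^2$, and $W'''$ jumps at the junction by

$$m_0=m-I(w_0,0)-I(w_0,m).$$

For $m\ge m_c$ take $w_0=0$. For $m<m_c$, continuity provides a $w_0>0$ with $m_0=0$. In both cases $n=W''''$ has mass $m$, and a translation makes its mean zero. ∎
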